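# DOUBLE HASHING AND UNIFORM PROBING REQUIRE LOGARITHMIC INDEPENDENCE

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any load factor $\alpha\in(0,1)$ and any $\varepsilon>0$, we construct a $(c\log m)$-wise independent hash function under which, with probability at least $1-\varepsilon$, a specified insertion into a double hashing or uniform probing table of $m$ cells takes more than $m^{1-\varepsilon}$ probes. Schmidt and Siegel proved in 1990 that $O(\log m)$-wise independence gives constant expected insertion time. The independence these schemes require is therefore of exact order $\log m$. The construction adapts the recursive coupling of blocks that Bradley and Pruss used for their $N$-tuplewise independent counterexample to the central limit theorem.

*AMS 2020 Mathematics Subject Classification.* 68P05, 68W40, 60C05.

## 1. Introduction and main result

Suppose the keys $1,\dots,n$ are inserted, in that order, into a table of $m>n$ cells. Each key $x$ has a "probe sequence" $H(x):=(\pi_0(x),\dots,\pi_{m-1}(x))$, which is a permutation of the cells, and $x$ is stored in the first cell of that sequence that is still empty. The "cost" of the insertion is the number of cells examined.

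A "probing scheme" is a probability measure $\lambda$ on the permutations of the cells. In "uniform probing," $\lambda$ is uniform. In "double hashing," $m$ is prime and $\pi_j=a+jb \bmod m$, with $(a,b)$ uniform on $\mathbf Z_m\times(\mathbf Z_m\setminus\{0\})$. Both schemes are "pairwise uniform": for $\ell\ne j$, the pair $(\pi_\ell,\pi_j)$ is uniform on the ordered pairs of distinct cells. A random function $H$ is "$k$-wise independent" if the probe sequences of any $k$ distinct keys are independent, each with distribution $\lambda$.

Let $n=\lceil\alpha m\rceil$ with $\alpha<1$ fixed. Under full independence, the last insertion has expected cost $1/(1-\alpha)+o(1)$ in both schemes. For double hashing this is due to Guibas and Szemerédi [6] for small $\alpha$, and to Lueker and Molodowitch [10] in general. Carter and Wegman [4] proposed extending their analysis of limited randomness to such tables. Schmidt and Siegel [16, 17] proved that, for a suitable constant $C(\alpha)$, the same asymptotic cost holds in both schemes whenever $H$ is $C(\alpha)\log m$-wise independent.

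For linear probing, the logarithm turned out to be unnecessary. Pagh, Pagh and Ružić [13] showed that 5-wise independence gives constant expected cost per operation, and Pătraşcu and Thorup [14] showed that 4-wise independence does not. Cohen and Kane [5] studied the corresponding question for cuckoo hashing, and Guo, Pettie and Wan [8] recently posed it for schemes with a fixed sequence of offsets. For double hashing, Bradford and Katehakis [2] treated a particular universal family. However, we know of no earlier lower bound on the independence needed by double hashing or uniform probing that grows with $m$.

This paper shows that for these two schemes the logarithm cannot be removed, or even reduced. Logarithms are natural throughout.

**Theorem 1.1.** *Suppose $0<\alpha<1$ and $0<\varepsilon<1/2$. Then there exist $c>0$ and $m_0$, depending only on $\alpha$ and $\varepsilon$, with the following property. If $m\ge m_0$, $n=\lceil\alpha m\rceil$, and $\lambda$ is a pairwise uniform scheme on $m$ cells, then there is a random function $H$ such that:*

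*(A) $H$ is $k$-wise independent for some $k\ge c\log m$.*

*(B) The probe sequences $H(x)$, $x>n/2$, are fully independent.*

*(C) With probability at least $1-\varepsilon$, the insertion of key $n$ costs more than $m^{1-\varepsilon}$.*

Some consequences are worth noting.

By (A), (C) and the theorem of Schmidt and Siegel, the least $k$ that guarantees bounded expected cost for every insertion is $\Theta(\log m)$. This holds for both schemes and at every fixed load factor. Their upper bound is not used in our proof.

No insertion costs more than $m$, so below the threshold the cost is almost as large as it can be.

Uniform probing is usually regarded as the ideal against which linear probing is measured. If one knows only that $H$ is $k$-wise independent, with $5\le k\le c\log m$, the comparison is reversed.

**Remark 1.2.** The theorem also holds when each key probes independent uniform cells, with repetitions allowed. One inserts the repetitions into each $H(x)$ using fresh randomness. The table then evolves in the same way, and costs can only increase.

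In double hashing, independence refers here to the pairs $(a,b)$, as when both numbers are cut from one hash value. We do not treat the more restrictive model in which $a$ and $b$ come from two mutually independent functions. Nor do we treat the total cost of all $n$ insertions, or fixed-offset schemes, which are not pairwise uniform.

The proof occupies sections 2 and 3. Its plan comes from Bradley and Pruss [3], who built on Pruss [15]. They leave part of the data independent (the absolute values), divide the variables into blocks, and couple the signs of the blocks. Relative to the product measure, the only new term in the density is a product over several blocks, so it is invisible to a few variables at a time. They then repeat the operation on larger and larger blocks.

Here most of the hash values are left independent. Each block receives either a "forcing" law or a "compensating" law, according to a hidden random choice. The terms involving a single block nearly cancel, products over two or more blocks remain, and the operation is repeated. To reach order $\log m$, we spread each hidden choice over many levels of a tree and keep account in a weighted $L^2$ norm.

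Section 2 carries this out for abstract formulas, and section 3 finds those formulas inside a hash table. Three standard devices are also used: computing a norm from the overlap of two independent copies (see [9]), correcting approximate independence to exact independence (see [1, 12]), and certifying occupied cells by trees of collisions (see e.g. [7]).

## 2. Part 1 of proof of Theorem 1.1

**Step 2.1.** Fix $\alpha$ and $\varepsilon$, and put $\eta:=\varepsilon/10$. Let $L\ge60$ be a constant, depending only on $\alpha$ and $\varepsilon$, that is large enough for (2.3) and (3.5) below. Once $L$ is fixed, $m$ is assumed sufficiently large. Define
$$B:=\lfloor e^L/3\rfloor,\qquad Q:=3B\le e^L,\qquad L_t:=(3/2)^tL\quad(t\ge0).$$
Let $T$ be the largest integer with $L_T\le10^{-5}\eta\log m$. Then $T=O(\log\log m)$ and $L_T\ge\frac23 10^{-5}\eta\log m$. For $0\le t<T$, define
$$
\begin{gathered}
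K_t:=4\min(t+1,\,T-t)^2,\qquad h_t:=200K_t,\\
N_t:=\lceil e^{L_t/20}\rceil,\qquad M_t:=\lceil32000K_t^2/\alpha\rceil,\qquad J_t:=M_tN_t.
\end{gathered}\tag{2.1}
$$
Since $\sum_{r\ge1}r^{-2}<2$ and $\sum_{r\ge1}r^2(2/3)^r=30$,
$$\sum_{t<T}1/K_t\le1\qquad\text{and}\qquad\sum_{t<T}K_tL_t\le120L_T.\tag{2.2}$$
Since $K_t\le4(t+1)^2$, the quantity $(h_t+1)\log(2M_t)$ is $O_\alpha((t+1)^2\log(t+2))$, uniformly in $T$. Hence for $L$ large,
$$J_t\,(2M_t)^{h_t}\le e^{L_t/5}\qquad(0\le t<T).\tag{2.3}$$
Finally, put $s_0:=e^{-2L}$ and $s_{t+1}:=s_te^{-L/K_t}$. By (2.2), $s_t\ge e^{-3L}$ for all $t\le T$.

**Step 2.2.** This section concerns functions of finitely many independent "coordinates," each uniform on a set of $B$ points. The symbols $E$, $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_4$ refer to this product measure. A "density" is a nonnegative function with mean 1.

(a) A function has "degree at most $d$" if it is a sum of functions that each depend on at most $d$ coordinates. Let $f=\sum_{r\ge0}f^{=r}$ be the orthogonal decomposition by degree [11, Section 8.3]. For $0<s\le1$, define
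$$\langle f,g\rangle_s:=\sum_r s^rE(f^{=r}g^{=r}),\qquad\|f\|_{(s)}:=\langle f,f\rangle_s^{1/2}\le\|f\|_2.$$
For a density $f$, one has $\|f\|_{(s)}^2=1+\|f-1\|_{(s)}^2$.

(b) Suppose that for each index $v$, the functions $X_v$ and $X_v'$ have mean 0 and depend only on a block of coordinates $V_v$, the blocks being disjoint. Degrees add across disjoint blocks, so
$$\Big\langle\prod_v(1+X_v),\ \prod_v(1+X'_v)\Big\rangle_s=\prod_v\big(1+\langle X_v,X'_v\rangle_s\big).\tag{2.4}$$

(c) If $g$ has degree at most $d$, then $\|g\|_4\le(3^{1/2}B^{1/4})^d\|g\|_2$ by the hypercontractive inequality for product spaces [11, Theorem 10.21]. Hölder's inequality gives $\|g\|_2^2\le\|g\|_1^{2/3}\|g\|_4^{4/3}$. Therefore
$$\|g\|_4^2\le Q^d\|g\|_2^2\qquad\text{and}\qquad\|g\|_2\le Q^d\|g\|_1.\tag{2.5}$$

**Step 2.3.** Suppose $2\le N\le J$ are integers. An "$(N,J)$-tree" of height 0 is a single "terminal." One of height $h\ge1$ consists of exactly $N$ "alternatives," each a list of between 1 and $J$ such trees of height $h-1$.

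A "selection" chooses one alternative, and then recursively makes a selection in every tree of that alternative. We identify a selection with the set of terminals it reaches. A tree of height $h$ has at most $(NJ)^h$ terminals, and a selection contains at most $J^h$ of them. In a "random selection," all choices are independent and uniform. Each terminal is then selected with probability exactly $N^{-h}$.

**Lemma 2.4.** *Let $Z$ be the number of terminals common to two independent random selections in an $(N,J)$-tree of height $h$. Put $R:=(2J/N)^h$ and $\theta:=1/(2JR)$. Then the mean of $e^{\theta Z}$ is at most 2.*

**Proof.** Let $x_i:=(2J/N)^i/(JR)$, so that $x_i\le1/J$ for $i\le h$. We show by induction on $i\le h$ that, for a tree of height $i$, the mean of $(1+x_0)^Z$ is at most $1+x_i$. This is clear for $i=0$.

For $i\ge1$, the two selections choose the same alternative with probability $1/N$. In that case $Z$ is a sum of at most $J$ independent overlaps from trees of height $i-1$. Otherwise $Z=0$. The mean is thus at most
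$$1+\frac{(1+x_{i-1})^J-1}{N}\le1+\frac{2Jx_{i-1}}N=1+x_i.$$
Since $e^\theta\le1+2\theta=1+x_0$, the lemma follows. ∎

**Definition 2.5.** A "formula of stage 0" is the requirement that one given coordinate take one given value. For $0\le t<T$, a "formula of stage $t+1$" is an $(N_t,J_t)$-tree of height $h_t$ with a formula of stage $t$ at each terminal, where different terminals involve disjoint sets of coordinates. It is "satisfied" if, for some selection, the formulas at all selected terminals are satisfied.

The next lemma is the recursive coupling of blocks. It plays the role that Lemma 2.8 plays in [3].

**Lemma 2.6.** *Suppose $0\le t\le T$ and $\Phi$ is a formula of stage $t$. Then there is a density $f$, depending only on the coordinates of $\Phi$ and vanishing wherever $\Phi$ is not satisfied, such that*
$$\|f-1\|_{(s_t)}^2\le e^{-L_t}.\tag{2.6}$$

**Proof.** For $t=0$, let $f$ be $B$ times the indicator that $\Phi$ is satisfied. The left side of (2.6) is then $s_0(B-1)\le e^{-L}$.

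Now assume the lemma for some $t<T$, and let $\Phi$ be of stage $t+1$. For each terminal $v$, let $f_v$ be the density given by the induction hypothesis. Write $N,J,h,s$ for $N_t,J_t,h_t,s_t$, and put
$$s':=s_{t+1},\quad\gamma:=e^{-L_t},\quad d:=\lceil K_t(3/2)^t\rceil,\quad p:=N^{-h},\quad q:=p/(1-p)\le2p.$$
Let $R$ and $\theta$ be as in Lemma 2.4. We have $K_tL_t\le Ld\le2K_tL_t$, $Q/s\le e^{4L}$, and $p\le e^{-10K_tL_t}$. Together with (2.3), these give
$$(s'/s)^d\le\gamma,\qquad4p\,(Q/s)^d\le1,\qquad JR\le\gamma^{-1/5}.\tag{2.7}$$

*The compensating law.* Fix a terminal $v$, and let $g:=\sum_{r=1}^df_v^{=r}$. Then $\|g\|_2^2\le s^{-d}\gamma$. Define
$$g':=g\cdot\mathbf 1\{|g|\le1/(2q)\},\qquad u_v:=g'-Eg'.$$
Since $|u_v|\le1/q$ and $Eu_v=0$, the function $1-qu_v$ is a density.

We have $Eg=0$ and $|g-g'|\le2qg^2$. Hence by (2.5) and (2.7),
$$\|g-u_v\|_2\le\|g-g'\|_2\le2q\|g\|_4^2\le4p\,(Q/s)^d\gamma\le\gamma.$$
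Also $\|f_v-1-g\|_{(s')}^2\le(s'/s)^d\gamma\le\gamma^2$. It follows that
$$\|f_v-1-u_v\|_{(s')}\le2\gamma\qquad\text{and}\qquad\|u_v\|_{(s')}\le2\gamma^{1/2}.\tag{2.8}$$

*The coupling.* Let $\Sigma$ be a random selection, and let $E_\Sigma$ denote averaging over it. Define
$$X_v(\Sigma):=\begin{cases}f_v-1&\text{if }v\in\Sigma,\\-qu_v&\text{if }v\notin\Sigma,\end{cases}\qquad\qquad f:=E_\Sigma\prod_v\big(1+X_v(\Sigma)\big).$$
Then $f$ is a density. Wherever $f>0$, there is a selection $\Sigma$ with $f_v>0$ for all $v\in\Sigma$, and so $\Phi$ is satisfied.

Because $(1-p)q=p$, the terms involving a single block nearly cancel:
$$E_\Sigma X_v(\Sigma)=p\,(f_v-1-u_v).\tag{2.9}$$

*The norm.* Let $\Sigma'$ be an independent copy of $\Sigma$, and let $\mathbb E$ denote averaging over both. Put
$$w_v:=\langle X_v(\Sigma),X_v(\Sigma')\rangle_{s'},\qquad W:=\sum_vw_v,\qquad Z:=|\Sigma\cap\Sigma'|.$$
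By (2.8) and the Cauchy–Schwarz inequality, $|w_v|$ is at most $\gamma$, $4p\gamma$ or $16p^2\gamma$, according as $v$ lies in both, exactly one, or neither of the selections. In particular $|w_v|\le1$. Since $J^hp=(NJ)^hp^2\le R$, the counts in step 2.3 give
$$|W|\le\gamma Y,\qquad\text{where }Y:=Z+24R.\tag{2.10}$$
By (2.8) and (2.9),
$$\mathbb EW=\sum_v\|E_\Sigma X_v(\Sigma)\|_{(s')}^2\le(NJ)^h\cdot4p^2\gamma^2\le4R\gamma^2.\tag{2.11}$$
By (2.4), and since $0\le1+w_v\le e^{w_v}$,
$$1+\|f-1\|_{(s')}^2=\mathbb E\prod_v(1+w_v)\le\mathbb Ee^W\le1+\mathbb EW+\mathbb E\big(W^2e^{|W|}\big).\tag{2.12}$$

By Lemma 2.4, $\mathbb Ee^{\theta Y}\le2e^{12/J}\le6$. By (2.7), $\gamma\le\theta/2$. Also $Y^2\le8\theta^{-2}e^{\theta Y/2}$. Hence by (2.10),
$$\mathbb E\big(W^2e^{|W|}\big)\le8\theta^{-2}\gamma^2\,\mathbb Ee^{\theta Y}\le192(JR)^2\gamma^2.$$
Combining this with (2.7), (2.11) and (2.12), we obtain
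$$\|f-1\|_{(s')}^2\le200\gamma^{8/5}\le\gamma^{3/2}=e^{-L_{t+1}},$$
where the second inequality holds because $\gamma\le e^{-60}$. This completes the induction. ∎

*Remark.* The inequalities (2.7) explain the use of many levels. The selection probability $p$ must be far smaller than $\gamma$, while the branching $J$ must be far smaller than $1/\gamma$. A single level cannot meet both conditions.

**Lemma 2.7.** *Put $k:=\lfloor L_T/(10L)\rfloor$ and $\delta:=e^{-L_T/4}$. For every formula $\Phi$ of stage $T$, there is a distribution of its coordinates under which any $k$ of them are independent and uniform, and $\Phi$ is satisfied with probability at least $1-\delta$.*

**Proof.** Take $f$ from Lemma 2.6, and let $g:=\sum_{r=1}^kf^{=r}$. Then $\|g\|_2\le e^{3Lk/2-L_T/2}$. If $\varphi$ has degree at most $k$, then by (2.5),
$$|E((f-1)\varphi)|=|E(g\varphi)|\le e^{5Lk/2-L_T/2}\|\varphi\|_1\le\delta\|\varphi\|_1.$$
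By the Hahn–Banach theorem, there is a function $u$ with $|u|\le\delta$ such that $E(u\varphi)=E((f-1)\varphi)$ for all such $\varphi$. In particular $Eu=0$.

Define $f^*:=(f+\delta-u)/(1+\delta)$. Then $f^*\ge0$, and $E(f^*\varphi)=E\varphi$ whenever $\varphi$ has degree at most $k$. Thus $f^*$ is a density under which any $k$ coordinates are independent and uniform. Since $f^*\ge f/(1+\delta)$, the formula is satisfied with probability at least $1/(1+\delta)$. ∎

## 3. Part 2 of proof of Theorem 1.1

We keep the notation of section 2. The following standard bounds will be used. A binomial variable with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$, and it is at least $a>\mu$ with probability at most $(e\mu/a)^a$.

**Step 3.1.** Let $I:=h_0+\dots+h_{T-1}$, so that $I=O((\log\log m)^3)$. Divide the "levels" $1,\dots,I$ into consecutive runs of lengths $h_0,\dots,h_{T-1}$. If level $i$ lies in the run of length $h_t$, write $N(i),J(i),K(i)$ for $N_t,J_t,K_t$. By (2.2) and (2.3),
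$$\prod_{i=1}^IJ(i)\le\exp\Big(40\sum_{t<T}K_tL_t\Big)\le e^{4800L_T}\le m^{\eta/20}.\tag{3.1}$$

Divide the keys $1,\dots,n-1$ into consecutive "epochs" $A_0,A_1,\dots,A_I,A_*$, with
$$|A_0|=\lfloor n/2\rfloor,\qquad|A_i|=\big\lfloor\alpha m/(1000K(i)^2)\big\rfloor\quad(1\le i\le I).$$
By (2.2), the epochs $A_1,\dots,A_I$ together contain at most $\alpha m/5$ keys. Hence $|A_*|\ge\alpha m/5$.

Divide the cells into "groups" of $B$ cells, together with at most one shorter group. A fully independent hash function can be generated in four phases:

1. For each $x\in A_0$, choose the group containing $\pi_0(x)$.
2. For each $x\notin A_0$, choose $H(x)$.
3. For each $x\in A_0$, choose the position of $\pi_0(x)$ in its group, uniformly.
4. For each $x\in A_0$, choose $H(x)$ from $\lambda$ conditioned on the value of $\pi_0(x)$.

We shall alter only phase 3. Call a group "active" if it has $B$ cells and is chosen by some key in phase 1. Each active group supplies one coordinate, in the sense of step 2.2: the position in that group of $\pi_0(x)$, where $x$ is the first key that chose it.

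**Step 3.2.** We now define sets of cells $\Gamma_0,\dots,\Gamma_I$, and for each $z\in\Gamma_i$ a condition $\Phi_i(z)$ on the coordinates. These will depend only on phase 1 and on the probe sequences of the keys in $A_1,\dots,A_i$. Two cells of $\Gamma_i$ are said to "conflict" if their conditions involve a common coordinate. In particular, each cell conflicts with itself. Let $\Delta_i$ be the largest number of cells that conflict with any one cell of $\Gamma_i$.

(A) Let $\Gamma_0$ be the union of the active groups. For $z\in\Gamma_0$, let $\Phi_0(z)$ require the coordinate of the group of $z$ to equal $z$. Thus $\Delta_0\le B$.

(B) Suppose $1\le i\le I$. A key $x\in A_i$ "serves" a cell $z$ if, for some $j$ with $1\le j\le J(i)$,
$$\pi_j(x)=z\qquad\text{and}\qquad\pi_0(x),\dots,\pi_{j-1}(x)\in\Gamma_{i-1}.$$
These $j$ earlier cells are then the "blockers" of $x$ for $z$. List the blockers of all keys serving $z$, with repetitions. Call $z$ "spoiled" if two entries of this list conflict as cells of $\Gamma_{i-1}$.

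Let $\Gamma_i$ consist of the cells that are not spoiled and are served by at least $N(i)$ keys. For $z\in\Gamma_i$, take the first $N(i)$ keys serving $z$. Let $\Phi_i(z)$ be the condition that, for at least one of these keys, $\Phi_{i-1}(y)$ holds for every one of its blockers $y$ for $z$.

Since the cells of $\Gamma_i$ are not spoiled, the conditions combined in $\Phi_i(z)$ involve disjoint sets of coordinates. Unfolding the definition one run of levels at a time shows that $\Phi_I(z)$ is a formula of stage $T$ for every $z\in\Gamma_I$.

**Lemma 3.3.** *If $z\in\Gamma_i$ and $\Phi_i(z)$ holds, then $z$ is occupied once the keys of $A_0,\dots,A_i$ have been inserted.*

**Proof.** If $i=0$, some key of $A_0$ probes $z$ first. If $i\ge1$, then by induction some key of $A_i$ serving $z$ finds all of its blockers occupied, and so it probes $z$. In either case $z$ is already occupied or becomes occupied. ∎

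**Lemma 3.4.** *With probability at least $1-\varepsilon/2$, at most $m^{2\eta}$ cells lie outside $\Gamma_I$, and $\Delta_I\le m^{\eta/2}$.*

**Proof.** Let $G_i$ be the event that
$$\Delta_i\le B\prod_{r=1}^i\big(J(r)^4\log m\big)\tag{3.2}$$
and that the number of cells outside $\Gamma_i$ is at most $m/(4J(i+1))$ if $i<I$, or at most $m^{2\eta}$ if $i=I$. By (3.1) and the bound on $I$, inequality (3.2) implies $\Delta_i\le m^{\eta/2}$. It therefore suffices to bound the probability that some $G_i$ fails.

The expected number of cells outside $\Gamma_0$ is at most $me^{-\alpha B/3}+B$. Since $J(1)\le e^L$, Markov's inequality shows that $G_0$ fails with probability at most $4e^{L-\alpha B/3}+o(1)$.

Now let $1\le i\le I$. Condition on phase 1 and on the earlier epochs, and assume that $G_{i-1}$ holds. Write $N:=N(i)$, $J:=J(i)$ and $\Delta:=\Delta_{i-1}$.

*Keys that serve a cell.* Fix a cell $z$ and a key $x\in A_i$. Given $\pi_j(x)=z$, each earlier probe is uniform on the other $m-1$ cells. For $j\le J$, the conditional probability that some earlier probe lies outside $\Gamma_{i-1}$ is thus at most $m/(4(m-1))\le1/2$. Hence $x$ serves $z$ with probability at least $J/(2m)$.

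By (2.1), the number of keys serving $z$ is binomial with mean at least $|A_i|J/(2m)\ge8N$. It is less than $N$ with probability at most $e^{-N}$.

*Spoiled cells.* There are at most $m\Delta$ ordered pairs of conflicting cells. By pairwise uniformity, the expected number of keys in $A_i$ with a conflicting pair among their first $J$ probes is at most $nJ^2\Delta/(m-1)\le J^2\Delta$. Each such key serves at most $J$ cells.

A cell can also be spoiled by blockers of two different keys. Sum over the cell, the two keys, the four probe indices involved, and the conflicting pair. The expected number of cells spoiled in this way is at most
$$m\cdot n^2\cdot J^4\cdot m\Delta\cdot\big(m(m-1)\big)^{-2}\le J^4\Delta.$$
In all, the expected number of spoiled cells is at most $2J^4\Delta\le m^\eta$. Hence the expected number of cells outside $\Gamma_i$ is at most
$$me^{-N}+m^\eta.\tag{3.3}$$

*Conflicts.* For a fixed cell, the number of keys in $A_i$ having it among their first $J$ probes is binomial with mean at most $J$. With probability at least $1-m^{-2}$, this number is at most $J\log m$ for every cell. In that event each cell is a blocker for at most $J^2\log m$ cells.

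The condition $\Phi_i(z)$ is built from at most $NJ\le J^2$ blockers, each of which conflicts with at most $\Delta$ cells of $\Gamma_{i-1}$. Therefore
$$\Delta_i\le J^4(\log m)\,\Delta_{i-1},\tag{3.4}$$
which gives (3.2).

*Summing the failure probabilities.* If $i<I$, then by (3.3), (3.4) and Markov's inequality, $G_i$ fails with conditional probability at most
$$4J(i+1)\big(e^{-N(i)}+m^{\eta-1}\big)+m^{-2}.$$
If $i=I$, it fails with conditional probability $o(1)$, because $N(I)$ exceeds a fixed positive power of $m$.

If level $i<I$ lies in the run of length $h_t$, then $J(i+1)\le e^{L_t}$ by (2.3). Also $h_t\le800(t+1)^2$. Take $L$ so large that
$$4e^{L-\alpha B/3}+\sum_{t\ge0}3200(t+1)^2\exp\big(L_t-e^{L_t/20}\big)\le\varepsilon/4.\tag{3.5}$$
The remaining terms sum to $o(1)$ by (3.1). Thus the probability that some $G_i$ fails is at most $\varepsilon/4+o(1)$. ∎

**Step 3.5.** The epoch $A_*$ will connect these formulas to the last key. We shall choose a set of "armed" cells in $\Gamma_I$, no two of which conflict. From here on, conflicts refer to $\Gamma_I$. If the conclusion of Lemma 3.4 fails, no cell is armed. Assume that it holds, and put
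$$J_*:=\lceil(\log m)^2\rceil,\qquad N_*:=\lceil\log m\rceil.$$

For a cell $z$, let $\rho(z)$ be the $\lambda$-probability that $z$ is among $\pi_1,\dots,\pi_{J_*}$ and that two of $\pi_0,\dots,\pi_{J_*-1}$ conflict. By pairwise uniformity,
$$\sum_z\rho(z)\le J_*^3\Delta_I/(m-1).$$
Hence at most $m^\eta$ cells have $\rho(z)>J_*/(4m)$.

Reveal $H(n)$, and call its first $\lceil m^{1-\varepsilon}\rceil$ cells the "targets." Each of them is uniformly distributed, and $\eta<\varepsilon$. So with probability $1-o(1)$,
$$\rho(z)\le J_*/(4m)\qquad\text{for every target }z.\tag{3.6}$$

Now reveal the probe sequences of the keys in $A_*$ one at a time. At any moment, call a cell "forbidden" if it is outside $\Gamma_I$, is a target, or conflicts with a cell already armed. A key $x$ is "accepted" for a target $z$ if all of the following hold:

- Fewer than $N_*$ keys have so far been accepted for $z$.
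- $\pi_j(x)=z$ for some $j$ with $1\le j\le J_*$.
- None of $\pi_0(x),\dots,\pi_{j-1}(x)$ is forbidden, and no two of them conflict.

In that case, arm those $j$ cells. A key is accepted for at most one target, because targets are forbidden.

At most $\lceil m^{1-\varepsilon}\rceil N_*J_*$ cells are ever armed. The number of forbidden cells is therefore always at most
$$m^{2\eta}+\lceil m^{1-\varepsilon}\rceil\big(1+N_*J_*m^{\eta/2}\big)\le m^{1-\varepsilon/2}.$$
Suppose (3.6) holds and a target $z$ has fewer than $N_*$ accepted keys. Whatever the past, the next key is accepted for $z$ with probability at least
$$\frac{J_*}m\Big(1-\frac{J_*m^{1-\varepsilon/2}}{m-1}\Big)-\rho(z)\ge\frac{J_*}{2m}.$$
Compare with a binomial variable of mean $|A_*|J_*/(2m)\ge\alpha J_*/10$. It follows that $z$ ends with fewer than $N_*$ accepted keys with probability at most $e^{-\alpha J_*/80}=o(1/m)$. Thus, with probability $1-o(1)$, every target has $N_*$ accepted keys.

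**Step 3.6.** We can now define $H$. Carry out phases 1 and 2, which determine the armed cells. The formulas $\Phi_I(y)$ of the armed cells $y$ involve disjoint sets of coordinates. In phase 3, give the coordinates of each of these formulas the distribution from Lemma 2.7, independently for different $y$. Choose all remaining positions independently and uniformly. Then carry out phase 4.

*Proof of (A).* Conditionally on phases 1 and 2, the positions of any $k$ keys of $A_0$ are independent and uniform, just as in the unaltered procedure. Hence the probe sequences of any $k$ keys have the same joint distribution as under full independence. By step 2.1,
$$k=\lfloor L_T/(10L)\rfloor\ge c\log m,\qquad\text{where }c:=\eta/(2\cdot10^6L).$$

*Proof of (B).* The keys $x>n/2$ lie outside $A_0$, and phase 2 was not altered.

*Proof of (C).* By Lemma 3.4 and step 3.5, with probability at least $1-\varepsilon/2-o(1)$ every target has $N_*$ accepted keys. Condition on an outcome of phases 1 and 2 in which this happens.

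Fix a target $z$ and a key accepted for it. With probability at least $1-J_*\delta$, the formulas of all cells armed by that key are satisfied. By Lemma 3.3, those cells are then occupied before the key arrives. The key therefore probes $z$, and $z$ is occupied afterwards.

These events are independent for the $N_*$ keys accepted for $z$. Hence $z$ is still empty after the epoch $A_*$ with probability at most $(J_*\delta)^{N_*}$. This is less than $m^{-2}$, since $\delta$ is at most a fixed negative power of $m$.

Summing over the targets, we find that with probability at least $1-\varepsilon$, the first $\lceil m^{1-\varepsilon}\rceil$ cells of $H(n)$ are all occupied when key $n$ arrives. This proves (C), and with it Theorem 1.1. ∎
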